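# Optimal threshold temperature for end-to-end entanglement in a spin chain under decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The concurrence between the first and last half-spins of a chain of $N$ sites is investigated under phase flip and bit flip decoherence. The inner spins and the nearest-neighbor interactions are arbitrary, apart from a bound $J$ on the interaction strength. We prove that for every fixed decoherence rate $0<p<1$, the highest threshold temperature that such a chain can have is of order $J\ln N/N$. Above this scale the concurrence is exactly zero. For chains that conserve the magnetization, including XXZ chains with a spin-1 impurity at any position, the upper bound also holds without decoherence. An inhomogeneous XX chain attains the bound up to a constant factor, so the logarithm cannot be removed.

## 1 Introduction

Thermal entanglement between the ends of a spin chain has long been studied as a resource for quantum communication. It is usually measured by the concurrence [1], and it can be enhanced by weak end bonds [2], deformed couplings [3] or local fields [4]. Arian Zad and Moradi [5] examined numerically a five-site chain containing one spin-1 particle. They recorded the threshold temperature, at which the end-to-end concurrence vanishes, as a function of the phase flip and bit flip rates. This raises the question of how high the threshold can be for a chain of given length.

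Several general results are known. Kuwahara and Saito [6] showed that thermal entanglement decays exponentially on a length $O(\beta J)$, where $\beta=1/T$. Nishikawa and Kuwahara [7] recently obtained such a decay for the squashed entanglement of arbitrary regions. These estimates have additive errors. The matrix elements that decide separability can themselves be exponentially small in $\beta J$, and an additive error $e^{-cN/\beta J}$ does not resolve them until $N\sim(\beta J)^2$. Exact separability beyond a finite distance was proved by Scalet [8], even for half-chains; see also [9]. The distance expected from the method of [8] is $\exp(\exp O(\beta J))$.

Here we determine the optimal distance for the two end spins. Under either channel, at a fixed rate $0<p<1$, it is of order $\beta J\ln(\beta J)$. Equivalently, the highest possible threshold temperature satisfies

$$\Big(\frac1{2\pi}-o(1)\Big)\frac{J\ln N}{N}\le T^*(N,p)\le C\,\frac{J\ln N}{N}.\tag{1}$$

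The main step is a bound with *relative* error on the reduced density matrix. It follows from showing that almost no energy current flows through the chain, even after conditioning on very improbable measurement outcomes at both ends.

We use several earlier ideas. The combination of thermal analyticity with the Lieb–Robinson bound, and the positivity behind Eq. (11), come from [6]. Comparing modular operators through resolvents goes back to Petz [10], and Yang [11] used the locality of the associated cocycle for unconditioned Gibbs states. The absence of equilibrium energy currents is due to Kapustin and Spodyneiko [12], and our commutator argument is related to the modular currents of [13].

In Sec. 2 we define the model and prove the relative bound. In Sec. 3 we apply it to the two channels and construct a chain that attains (1). Section 4 contains the conclusions.

## 2 The Model

### 2.1 Hamiltonian and reduced density matrix

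Sites $1$ and $N$ carry half-spins, and the other sites have arbitrary finite dimensions. We consider

$$H=\sum_{x=1}^{N-1}h_x,\qquad \|h_x\|\le J,\qquad \rho=e^{-\beta H}/\mathcal Z,$$

where $h_x$ acts on sites $x,x+1$ and includes any fields. Let $\rho_{1N}$ be the state of the end spins. It has zero concurrence if and only if its partial transpose $\rho_{1N}^\Gamma$ on site 1 is positive semidefinite [1,14].

For vectors $\alpha_0,\alpha_1$ at site 1 and $\varphi_0,\varphi_1$ at site $N$, put

$$W_{ij}=\langle\alpha_i\varphi_j|\rho_{1N}|\alpha_j\varphi_i\rangle .$$

With $v=\bar\alpha_0\otimes\varphi_0+\bar\alpha_1\otimes\varphi_1$, we have

$$\langle v|\rho_{1N}^\Gamma|v\rangle=W_{00}+W_{11}+2\,\mathrm{Re}\,W_{01}.\tag{2}$$

If $H$ conserves the total $S^z$, the only coherence of $\rho_{1N}$ is between $|01\rangle$ and $|10\rangle$. The concurrence is then

$$2\max\{0,\ |W_{01}|-\sqrt{W_{00}W_{11}}\},\qquad \alpha_i=\varphi_i=|i\rangle.\tag{3}$$

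Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line, and $\bar\beta=\max\{\beta J,2\}$.

**Theorem 1.** *If $N\ge C\bar\beta\ln\bar\beta$, then for all choices of the four vectors*

$$|W_{01}|\le(1+\eta)\sqrt{W_{00}W_{11}},\qquad \eta=e^{-cN/\bar\beta}.\tag{4}$$

Inequality (4) is preserved by local filtering, $\rho_{1N}\mapsto(F\otimes F')\rho_{1N}(F\otimes F')^\dagger$ followed by normalization. Taking $v$ in Schmidt form in (2) shows that the partial transpose of every filtered state has all eigenvalues at least $-\eta$, however small the probability of success.

### 2.2 Conventions and an analyticity lemma

After rescaling $H$ we may assume $J=1$ and $\beta=\bar\beta\ge2$. Write $\ell=N/\beta$ and assume $\ell\ge C_0\ln\beta$. The constant $C_0$ is chosen last, and no other constant depends on it. We call a quantity

- *small* if it is at most $N^Ce^{-c\ell}$;
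- *negligible* if it is at most $N^Ce^{C\beta}e^{-cN}$.

Since $N\le\ell e^{\ell/C_0}$, for large $C_0$ a small quantity is at most $e^{-c\ell/2}$. Negligible quantities are small.

Let $X(z)=e^{iHz}Xe^{-iHz}$. Suppose $X$ acts on at most three consecutive sites, and let $\hat H$ be the sum of the bonds within distance $N/10$ of them. The Lieb–Robinson bound [15] gives absolute constants $c_0,c_1>0$ such that

$$\|X(t)-e^{i\hat Ht}Xe^{-i\hat Ht}\|\le\|X\|e^{-c_1N},\qquad |t|\le t_0=c_0N.\tag{5}$$

We also use the thermal identity $\mathrm{tr}(\rho YX(t+i\beta))=\mathrm{tr}(\rho X(t)Y)$. The Hilbert–Schmidt norm is denoted by $\|\cdot\|_2$.

**Lemma 1.** *Let $f$ be an entire function with values in a finite-dimensional normed space, with $\|f(z)\|\le Me^{C\beta N}$ for $|\mathrm{Im}\,z|\le2\beta$. The hypotheses below refer to all real $|t|\le t_0/2$.*

*(a) If $\|f(t)\|\le M$ and $\|f(t+i\beta/2)\|\le M$, then $\|f(iy)\|\le2M$ for $0\le y\le\beta/2$.*

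*(b) Let $\epsilon=\pm1$ and $y_0\in\{0,\beta/2\}$. Suppose that $\|f(t+iy_0)\|\le M$ and that $\|f(t+i\beta)-\epsilon f(t)\|/M$ is negligible. Let $0\le y\le\beta$. If $\epsilon=1$, then $\|f(iy)-f(iy_0)\|/M$ is small. If $\epsilon=-1$, then $\|f(iy)\|/M$ is small.*

*Proof.* Take $M=1$ and measure $z$ and $y_0$ in units of $\beta$. The hypotheses then hold for $|t|\le L=c_0\ell/2$. Define

$$\chi(z)=\exp(-e^{-L/2}\cosh z).$$

For $z=t+iy$ with $|y|\le1$ we have $\mathrm{Re}\cosh z\ge e^{|t|}/4$. Hence

$$|\chi(z)|\le\exp(-e^{|t|-L/2}/4),\qquad|\chi(z)-1|\le e^{|t|-L/2}.$$

For large $C_0$ we have $e^{L/2}\ge N^3$, while $\beta N\le N^2$. Thus $|\chi|e^{C\beta N}$ is negligible for $|t|\ge L$. The maximum principle for $\chi f$ proves (a).

For (b), choose $\zeta,\zeta'$ on the segment $[0,i]$, at distance at least $d=e^{-C'\beta N}$ from the lines $\mathrm{Im}\,z=0,y_0,1$. Put

$$k(z)=\frac{\pi}{\sinh\pi(z-\zeta)}\quad(\epsilon=-1),\qquad k(z)=\pi\coth\pi(z-\zeta)-\pi\coth\pi(z-\zeta')\quad(\epsilon=1).$$

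Then $k(z+i)=\epsilon k(z)$. On each of the three lines, $\int|k|e^{|t|}dt\le C\ln(1/d)\le CN^2$.

Apply Cauchy's theorem to $k(z)\chi(z)f(z)$ below the line $\mathrm{Im}\,z=y_0$, and to $k(z)\chi(z-i)f(z)$ above it. The sum of the residues, multiplied by $2\pi i$, equals

$$\int k(t)\chi(t)[f(t)-\epsilon f(t+i)]\,dt+\int k(t+iy_0)[\chi(t+iy_0-i)-\chi(t+iy_0)]f(t+iy_0)\,dt.$$

The first integral is negligible and the second is small. At the poles, the factors $\chi$ differ from 1 by a small amount.

For $\epsilon=-1$ it follows that $f(\zeta)$ is small. For $\epsilon=1$, note that Cauchy's estimate gives $\|f'\|\le e^{C\beta N}$. For large $C'$, moving a point by $O(d)$ therefore changes $f$ negligibly. Choose $\zeta'$ within $O(d)$ of $iy_0$, so that $\|f(\zeta')\|\le2$. Then $f(\zeta)-f(\zeta')$ is small. In both cases, take $\zeta$ within $O(d)$ of the required point. ∎

### 2.3 Conditioning on the ends

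Let $P$ be a projection on the sites $x\le N/4$, and let $Q$ be a projection on the sites $x>3N/4$. Assume that

$$\Pi=PQ,\qquad G=\mathrm{tr}(\rho\Pi)\ge e^{-6\beta}.\tag{6}$$

On the range of $\Pi$, define the conditioned state and the effective Hamiltonian of a Hermitian operator $A$ by

$$\omega=\Pi\rho\Pi/G,\qquad K(A)=-\beta^{-1}\ln(\Pi e^{-\beta A}\Pi).$$

Then $\|K(A)\|\le\|A\|$, and $K(H)$ commutes with $\omega$. Let $m=\lfloor N/2\rfloor$.

**Lemma 2.** *If $U$ is Hermitian, acts on sites $m-1,m,m+1$, and has $\|U\|\le3$, then $\|[K(H+U)-K(H)-U]\,\omega^{1/2}\|_2$ is small.*

*Proof.* Define the self-adjoint maps on Hilbert–Schmidt space

$$\Lambda X=K(H+U)X-XK(H),\qquad\hat\Lambda X=(\hat H+U)X-X\hat H.$$

The first acts on operators on the range of $\Pi$. The second acts on operators supported in the middle region selected by (5); these operators commute with $\Pi$. Both spectra lie in $[-3N,3N]$. We must show that $\Lambda\omega^{1/2}-(\hat\Lambda\mathbb 1)\omega^{1/2}$ is small.

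*Step 1: functions of $\hat\Lambda$.* The map $e^{it\hat\Lambda}$ preserves the operator norm. Cut off a smooth function $\phi$ outside $[-3N,3N]$, and bound the $L^1$ norm of its Fourier transform by $C(\|\phi\|_{L^2}+\|\phi'\|_{L^2})$. This gives

$$\|\phi(\hat\Lambda)Y\|\le CN\|Y\|\max_{|x|\le3N+1}(|\phi(x)|+|\phi'(x)|).\tag{7}$$

As in Araki's expansion [16], $\hat\Lambda^k\mathbb 1$ is a sum of terms supported on intervals of at most $k+2$ sites. A further application of $\hat\Lambda=[\hat H,\cdot\,]+U$ multiplies the sum of their norms by at most $2(k+3)+3$. Hence $\|\hat\Lambda^k\mathbb 1\|\le9^kk!$, and

$$\|e^{\kappa\hat\Lambda}\mathbb 1\|\le2,\qquad\kappa=1/18.\tag{8}$$

*Step 2: comparison of Fermi functions.* Put $n(x)=(1+e^{-\beta x})^{-1}$, $\Omega=c_1\ell$, and $X_\mu=n(\hat\Lambda-\mu)\mathbb 1$. By (7), $\|X_\mu\|\le CN^2$. We claim that, uniformly for $-6N\le\mu\le\Omega$,

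$$\|n(\Lambda-\mu)\omega^{1/2}-X_\mu\omega^{1/2}\|_2\ \text{ is small}.\tag{9}$$

Set

$$\tilde\rho=\rho/G,\qquad\tilde\rho'=e^{-\beta(H+U)}/(\mathcal ZG),\qquad\omega'=\Pi\tilde\rho'\Pi.$$

Both $\tilde\rho$ and $\tilde\rho'$ have trace at most $e^{9\beta}$. The maps $\tilde\rho^{1/2}\Pi\omega^{-1/2}$ and $\tilde\rho'^{1/2}\Pi\omega'^{-1/2}$ are isometries, and $e^{-\beta\Lambda}X=\omega'X\omega^{-1}$.

Let $u(z)=e^{i(H+U)z}e^{-iHz}$ and $\hat u(z)=e^{iz\hat\Lambda}\mathbb 1$. Since $u'(t)=iu(t)U(t)$, Eq. (5) gives $\|u(t)-\hat u(t)\|\le CNe^{-c_1N}$ for $|t|\le t_0$.

Consider $\Xi(z)=\Pi u(z)\tilde\rho\,\Pi\omega^{-1/2}$. Using $u(t+i\beta)\tilde\rho=\tilde\rho'u(t)$ and $[\hat u(t),\Pi]=0$, we obtain

$$\Xi(t)=\hat u(t)\omega^{1/2}+E_1,\qquad\Xi(t+i\beta)=e^{-\beta\Lambda}\big(\hat u(t)\omega^{1/2}\big)+e^{-\beta\Lambda/2}E_2,$$

where

$$E_1=\Pi(u-\hat u)\tilde\rho\,\Pi\omega^{-1/2},\qquad E_2=\omega'^{-1/2}\Pi\tilde\rho'(u-\hat u)\Pi.$$

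The two isometries give $\|E_1\|_2,\|E_2\|_2\le CNe^{5\beta-c_1N}$. Now define

$$f(z)=e^{-i\mu z}\Big[n(\Lambda-\mu)\Xi(z)-\big(e^{iz\hat\Lambda}X_\mu\big)\omega^{1/2}\Big].$$

We have $\|f(t)\|_2\le CN^2$ for $|t|\le t_0$, and $\|f(z)\|_2\le e^{C\beta N}$ for $|\mathrm{Im}\,z|\le2\beta$. The identity $n(x-\mu)(1+e^{\beta(\mu-x)})=1$ cancels the main terms in the sum

$$f(t)+f(t+i\beta)=e^{-i\mu t}\Big[n(\Lambda-\mu)E_1+\frac{e^{\beta\mu/2}}{2\cosh(\beta(\Lambda-\mu)/2)}E_2\Big].$$

This is negligible because $e^{\beta\mu/2}\le e^{c_1N/2}$. Lemma 1(b) with $\epsilon=-1$ shows that $f(0)$ is small, which is (9).

*Step 3: integration over $\mu$.* With $\nu(x)=\beta^{-1}\ln(1+e^{\beta x})$, we have

$$x=\int_{-6N}^{\Omega}n(x-\mu)\,d\mu-6N+r(x),\qquad r(x)=\nu(x-\Omega)-\nu(-x-6N).\tag{10}$$

For $|x|\le3N+1$, the functions $e^{-\kappa x}n(x-\Omega)$ and $e^{-\kappa x}r(x)$ and their derivatives are bounded by $C\beta e^{-\kappa\Omega}$ plus a negligible term. Applying (7) with $Y=e^{\kappa\hat\Lambda}\mathbb 1$, and using (8), shows that $\|X_\Omega\|$ and $\|r(\hat\Lambda)\mathbb 1\|$ are small.

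On the spectrum of $\Lambda$ we have $|r(x)|\le CN\,n(x-\Omega)+e^{-3\beta N}$. Hence (9) at $\mu=\Omega$ shows that $\|r(\Lambda)\omega^{1/2}\|_2$ is small. Inserting $\Lambda$ and $\hat\Lambda$ into (10), and integrating (9), completes the proof. ∎

**Lemma 3.** *Under (6), the quantity $|\mathrm{tr}(\rho[H,P]Q)|/G$ is small.*

*Proof.* Write $H=H_L+h_m+H_R$, where $H_L=\sum_{x<m}h_x$. Because $\Pi$ is a product, $K(H_L+H_R)=K_L+K_R$, with the two terms acting on opposite sides of the bond $m$.

For a unitary $w$ on site $m$, put $U_w=w^\dagger h_{m-1}w-h_{m-1}-h_m$. Then

$$K(H+U_w)=w^\dagger K_Lw+K_R.$$

Apply Lemma 2 to $U_w$ and average over the Haar measure. The averages $\bar K_L$ and $\bar h$ of $w^\dagger K_Lw$ and $w^\dagger h_{m-1}w$ act trivially on site $m$. We find that $\|D\omega^{1/2}\|_2$ is small, where

$$D=B+h_m+K_R-K(H),\qquad B=\bar K_L-\bar h+h_{m-1}.$$

Now $[B,K_R]=0$ and $\mathrm{tr}(\omega[B,K(H)])=0$. Moreover, $[B,h_m]$ equals $j=[h_{m-1},h_m]$, the energy current up to a factor $i$. Therefore

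$$|\mathrm{tr}(\omega j)|=|\mathrm{tr}(\omega[B,D])|\le2\|B\|\,\|D\omega^{1/2}\|_2,$$

which is small since $\|B\|\le CN$.

Since $j=[H_L,H]$, we have $[\rho,H_L]=\int_0^\beta j(iy)\rho\,dy$. Consequently,

$$\mathrm{tr}(\rho[H,P]Q)=\mathrm{tr}([\rho,H_L]\Pi)=\int_0^\beta f(iy)\,dy,\qquad f(z)=\mathrm{tr}(\rho\Pi j(z)).$$

For $|t|\le t_0$, Eq. (5) replaces $j(t)$, with negligible error, by an operator of norm at most 2 that commutes with $\Pi$. Thus $|f(t)|\le3G$, and $|f(t+i\beta)-f(t)|/G$ is negligible. By Lemma 1(b), $f(iy)/G$ differs from $f(0)/G=\mathrm{tr}(\omega j)$ by a small amount. ∎

### 2.4 Proof of Theorem 1

By homogeneity we may take unit vectors. Define operators $a_i=|0\rangle\langle\alpha_i|$ on site 1 and $b_i=|\varphi_i\rangle\langle0|$ on site $N$, and let

$$W_{ij}(z)=\mathrm{tr}\big(\rho\,b_ib_j^\dagger\,(a_j^\dagger a_i)(z)\big).$$

Then $W_{ij}(0)=W_{ij}$. By (5), $W_{ij}(t+i\beta)-W_{ij}(t)$ is negligible for $|t|\le t_0$. On the middle line these functions form a Gram matrix:

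$$W_{ij}(t+i\beta/2)=\mathrm{tr}\big(\xi_j(t)^\dagger\xi_i(t)\big),\qquad\xi_i(t)=a_i(t)\rho^{1/2}b_i.\tag{11}$$

Let $\mathcal Z_{\rm in}$ be the partition function of the inner sites. Jensen's inequality in their energy eigenbasis gives $\mathcal ZW_{ii}\ge e^{-2\beta}\mathcal Z_{\rm in}$. Also $\mathcal Z\le4e^{2\beta}\mathcal Z_{\rm in}$. Hence $W_{ii}\ge e^{-5\beta}$.

For $|t|\le t_0$, Eq. (5) replaces $(a_i^\dagger a_i)(t)$ by a projection $P$ on the left quarter of the chain. Take $Q=b_ib_i^\dagger$. Up to negligible errors,

$$W_{ii}(t)=\mathrm{tr}(\rho PQ),\qquad W_{ii}'(t)=i\,\mathrm{tr}(\rho[H,P]Q).$$

As long as $|W_{ii}(t)-W_{ii}|\le W_{ii}/2$, condition (6) holds, and Lemma 3 shows that $|W_{ii}'(t)|/W_{ii}$ is small. Integration and continuity show that $W_{ii}(t)/W_{ii}-1$ is small throughout $|t|\le t_0$.

Applying Lemma 1(b) to translates of $W_{ii}(z)$ gives

$$W_{ii}(t+i\beta/2)=(1+\text{small})\,W_{ii},\qquad|t|\le t_0/2.\tag{12}$$

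By (11) and the Cauchy–Schwarz inequality, $|W_{01}(t+i\beta/2)|\le2\sqrt{W_{00}W_{11}}$ on this segment. Lemma 1(b), now with $y_0=\beta/2$, shows that $W_{01}-W_{01}(i\beta/2)$ is a small multiple of $\sqrt{W_{00}W_{11}}$. Writing $\xi_i=\xi_i(0)$, we conclude that

$$|W_{01}|\le(\vartheta+\text{small})\sqrt{W_{00}W_{11}},\qquad\vartheta=\frac{|\mathrm{tr}(\xi_1^\dagger\xi_0)|}{\|\xi_0\|_2\|\xi_1\|_2}\le1.\tag{13}$$

This proves (4). ∎

## 3 Decoherence

As in [5], the same channel acts on both end spins of the thermal state. The threshold temperature of a chain is the supremum of the temperatures at which the resulting concurrence is positive. We denote by $T^*(N,p)$ its supremum over all chains of Sec. 2.1 with given $N$ and $J$.

### 3.1 Phase flip channel

The Kraus operators on each end are $\sqrt{1-p/2}\,I$ and $\sqrt{p/2}\,\sigma^z$, with $0\le p\le1$. The channel multiplies the coherences of that spin by $1-p$.

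**Theorem 2.** *(a) For $p>0$, the concurrence is zero whenever $N\ge C\bar\beta\ln(\bar\beta/p)$.*

*(b) Suppose that $H$ conserves the total $S^z$ and that all spins are at most $s$. Then $\rho_{1N}$ is separable whenever $N\ge C\bar\beta\ln(2s\bar\beta)$. The concurrence is then zero for every $p\ge0$.*

*Proof.* (a) Apply the channel to site 1 first, and take $\alpha_i=|i\rangle$. Every vector $v$ then has the form used in (2). By Theorem 1, its expectation in the partial transpose of the noisy state is at least

$$W_{00}+W_{11}-2(1-p)(1+\eta)\sqrt{W_{00}W_{11}}.$$

This is nonnegative when $\eta\le p$, which the hypothesis ensures. The state is thus separable, and the channel on site $N$ preserves separability.

(b) We use the conventions of Sec. 2.2 and take $\alpha_i=\varphi_i=|i\rangle$. By (3) and (13), it suffices to prove $1-\vartheta\ge c/(sN)^2$, since this exceeds the small term when $\ell\ge C\ln(2s\beta)$.

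Averaging over global rotations about $z$, we may assume that each $h_x$ conserves the total $S^z$. Let $S=\sum_{x\le m}S^z_x$ and $j_S=[H,S]=[h_m,S^z_m]$. Then $\|j_S\|\le2s$ and

$$[S,\rho^{1/2}]=\int_0^{\beta/2}j_S(iy)\rho^{1/2}\,dy.\tag{14}$$

Choose $\mu_0,\mu_1$ such that $\|\mu_i\xi_i\|_2=1$ and $\xi=\mu_0\xi_0+\mu_1\xi_1$ satisfies $\|\xi\|_2^2=2-2\vartheta$. By (12), $|\mu_i|\le e^{3\beta}$. Put

$$\mathcal B(X)=\sum_i\mu_ia_iXb_i,\qquad f(z)=\mathcal B\big(j_S(z)\rho^{1/2}\big).$$

By (5), $j_S(t)$ almost commutes with $a_i$ and $b_i$. Thus $f(t)$ is close to $j_S(t)\xi$, and $f(t+i\beta/2)$ is close to $\xi j_S(t)$. For $|t|\le t_0$, both have norm at most $2s(\|\xi\|_2+\delta)$, where $\delta=Ce^{3\beta-c_1N}$. Lemma 1(a) and (14) give

$$\|\mathcal B([S,\rho^{1/2}])\|_2\le2s\beta(\|\xi\|_2+\delta).$$

On the other hand, $a_0,b_0,b_1$ commute with $S$, while $[a_1,S]=\pm a_1$. Hence

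$$\mathcal B([S,\rho^{1/2}])=[S,\xi]\pm\mu_1\xi_1.$$

Since $\|S\|\le sN$, we obtain $1\le4sN\|\xi\|_2+2s\beta\delta$. The last term is at most $1/2$ under the hypothesis. Therefore $\|\xi\|_2\ge1/(8sN)$, as required. ∎

Part (b), with $s=1$, covers the model of [5] extended to any length, with any number of spin-1 particles at any inner positions.

We next show that the logarithm is necessary. The construction uses mirror-symmetric chains with a prescribed spectrum, as in perfect state transfer [17]. We take the spectrum from a weighted Fekete problem [18].

**Theorem 3.** *Fix $0\le p<1$ and $0<\theta<1/(2\pi)$. For every sufficiently large $N$, there is an XX chain of half-spins with longitudinal fields and $\|h_x\|\le J$ whose end spins remain entangled after the phase flip at $T=\theta J\ln N/N$. Without noise, local filtering turns their state into one that tends to a Bell state as $N\to\infty$.*

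*Proof.* Take units with $J=2$, so that $\beta=N/(2\theta\ln N)$. Put

$$g=(\ln N)^3/N,\qquad E=[-1,-g]\cup[g,1],\qquad F(\varepsilon)=(1+e^{\beta\varepsilon})^{-1}.$$

*The spectrum.* Choose $\varepsilon_1,\dots,\varepsilon_{N-1}\in E$ to maximize

$$\prod_{j<k}|\varepsilon_j-\varepsilon_k|\Big/\prod_kF(\varepsilon_k).$$

These points are distinct. Let $\lambda_k$ be their Lagrange interpolation polynomials, of degree $N-2$. Replacing one point by any $\varepsilon\in E$ cannot increase the maximum, so

$$F(\varepsilon_k)|\lambda_k(\varepsilon)|\le F(\varepsilon)\le e^{-\beta\max(\varepsilon,0)}\qquad(\varepsilon\in E).$$

The map $\varepsilon\mapsto\varepsilon^2$ reduces the potential theory of $E$ to that of the interval $[g^2,1]$. The Green function of the complement of $E$, with pole at infinity, equals $\operatorname{artanh}g$ at zero. The harmonic measure at zero is

$$\frac{g\,d\varepsilon}{\pi|\varepsilon|\sqrt{(\varepsilon^2-g^2)(1-\varepsilon^2)}}.$$

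The integral of $\max(\varepsilon,0)$ against this measure is at least $(g/\pi)\ln(1/g)$. The function $\ln|\lambda_k|$ minus $N-2$ times the Green function is subharmonic off $E$, including at infinity. Hence

$$F(\varepsilon_k)|\lambda_k(0)|\le\gamma:=\exp\Big[N\operatorname{artanh}g-\frac{\beta g}{\pi}\ln\frac1g\Big].\tag{15}$$

The exponent equals $-\big(\tfrac1{2\pi\theta}-1+o(1)\big)(\ln N)^3$. Thus $\zeta:=2N\gamma\to0$.

*The chain.* Add the point $\varepsilon_0=0$. Any $N$ distinct real numbers form the spectrum of a mirror-symmetric real tridiagonal matrix with positive off-diagonal entries [19]. Let $B_x$ and $J_x$ be the diagonal and off-diagonal entries for our spectrum. They are bounded by 1 in absolute value. With $\sigma^+=|1\rangle\langle0|$, the Hamiltonian

$$H=\sum_xJ_x(\sigma_x^+\sigma_{x+1}^-+\sigma_x^-\sigma_{x+1}^+)+\sum_xB_x(\sigma_x^+\sigma_x^--\tfrac12)$$

is therefore a sum of bond terms of norm at most 2. The Jordan–Wigner transformation maps it to free fermions $c_x$ with energies $\varepsilon_k$ and real normalized modes $\psi_k$.

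Let $\mathcal P$ be the characteristic polynomial of the matrix. The corner entry of its resolvent gives

$$\psi_k(1)\psi_k(N)=\frac{\prod_xJ_x}{\mathcal P'(\varepsilon_k)}.$$

Mirror symmetry gives $\psi_k(N)=\pm\psi_k(1)$. Since $\lambda_k(0)=-\mathcal P'(0)/\mathcal P'(\varepsilon_k)$, we get $\psi_k(1)^2=\psi_0(1)^2|\lambda_k(0)|$ for $k\ge1$. Setting $q=\psi_0(1)^2/2>0$, Eq. (15) yields

$$\sum_{k\ge1}F(\varepsilon_k)\psi_k(1)^2\le\zeta q.$$

*The end spins.* Because $F(0)=1/2$, it follows that

$$q\le\langle c_1^\dagger c_1\rangle=\langle c_N^\dagger c_N\rangle\le(1+\zeta)q,\qquad|\langle c_1^\dagger c_N\rangle|\ge(1-\zeta)q.$$

With $\alpha_i=\varphi_i=|i\rangle$, Wick's theorem gives $W_{11}\le4\zeta q^2$. Also $W_{00}\le1$.

The spin coherence contains the fermion parity: $\sigma_1^+\sigma_N^-=\pm c_1^\dagger c_N(-1)^{\mathcal N}$, where $\mathcal N$ is the fermion number. Therefore

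$$|W_{01}|=\Big|\sum_k\psi_k(1)\psi_k(N)F(\varepsilon_k)\prod_{j\ne k}\tanh\frac{\beta\varepsilon_j}2\Big|.$$

Only $k=0$ contributes, since every other term contains $\tanh(\beta\varepsilon_0/2)=0$. Hence

$$|W_{01}|\ge q(1-2Ne^{-\beta g})=q(1-o(1)).$$

The two phase flips multiply $W_{01}$ by $(1-p)^2$ and preserve the populations. By (3), the concurrence is at least

$$2q\big[(1-p)^2(1-o(1))-2\sqrt\zeta\,\big],$$

which is positive for large $N$.

Finally, at $p=0$, apply the filter $\mathrm{diag}(q^{1/2}\zeta^{1/4},1)$ at both ends. The populations of $|00\rangle$ and $|11\rangle$ become $O(\zeta q^2)$. Those of $|01\rangle$ and $|10\rangle$, and the modulus of their coherence, become $(1+o(1))\sqrt\zeta\,q^2$. After normalization and a local phase correction, the state tends to a Bell state. ∎

Theorems 2(a) and 3 prove (1) for the phase flip. Indeed, if $T\ge C'J\ln N/N$ with $C'$ a large absolute constant, the hypothesis of Theorem 2(a) holds for large $N$ and all $p\ge1/N$.

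The chain of Theorem 3 conserves $S^z$. By Theorem 2(b), Eq. (1) therefore also holds within the class of magnetization-conserving chains with bounded spins, for every fixed $0\le p<1$. This includes the noiseless case.

### 3.2 Bit flip channel

The Kraus operators are now $\sqrt{1-p/2}\,I$ and $\sqrt{p/2}\,\sigma^x$. A Hadamard rotation of the two end spins exchanges this channel with the phase flip, and preserves both the concurrence and the bound $\|h_x\|\le J$. Hence Theorem 2(a) and Eq. (1) hold for the bit flip as well, with the rotated chain of Theorem 3 giving the lower bound. Theorem 2(b) applies directly, because it establishes separability before any noise acts.

Two exact properties bear on the numerical curves of [5].

- For either channel, successive rates $p$ and $p'$ combine into a rate $p''$ with $1-p''=(1-p)(1-p')$. Local channels cannot increase concurrence, so the threshold temperature is nonincreasing in $p$.
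- The arrangements $(\frac12,1,\frac12,\frac12,\frac12)$ and $(\frac12,\frac12,\frac12,1,\frac12)$ considered there are mirror images, so their end-to-end concurrences coincide.

The rise of the threshold with $p$ and the left–right asymmetry reported in [5] therefore cannot be properties of that model.

## 4 Conclusions

We studied the end spins of a general nearest-neighbor chain under phase flip and bit flip decoherence. At every fixed rate $0<p<1$, the highest threshold temperature is of order $J\ln N/N$. No choice of impurities, anisotropies or bounded fields improves this order, and an XX chain attains it. For magnetization-conserving chains with bounded spins, the same law holds without noise.

The scale $\beta J\ln(\beta J)$ also governs postselection. At a small multiple of this length, local filtering can produce an almost perfect Bell pair. Beyond a large multiple, the negativity of every filtered state is exponentially small in $N/\beta J$.

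The constants in (1) are not matched, and our bounds give no numerical information at $N=5$. We do not claim that the unfiltered concurrence or the filtering probability in Theorem 3 is large. For noiseless chains without a conserved magnetization, we obtain inequality (4) but not exact separability at length $O(\beta J\ln\beta J)$. That case remains open.
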